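# Extended Einstein-Dirac-aether theory: the complete set of spinor couplings and the Cauchy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balakin and Efremova extended the kinetic term of the dynamic aether by six spinor couplings. We show that the general real extension bilinear in the spinor has forty couplings, and we derive its master equations. We then determine when these equations are strongly hyperbolic at small spinor amplitude, assuming that the wave modes have positive energy and that the vector and scalar modes are not luminal. If the tensor speed differs from that of light, all forty couplings are allowed. If the two speeds coincide, exactly the twenty-eight couplings free of the aether shear are allowed. In all allowed cases the nonlinear Cauchy problem is locally well posed. For the shear coupling of the original model we construct an exact cosmological solution whose linear perturbations lose a derivative in every pair of Sobolev norms.

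## I. Introduction

The dynamic aether is a unit timelike vector field coupled to gravity [1], with tensor, vector and scalar wave modes [2]. Its derivatives have been coupled to the electromagnetic field [3], to a scalar field [4] and to spinors [5]. In [6], Balakin and Efremova added six spinor terms to the Jacobson constitutive tensor and derived the master equations of the resulting ten-parameter model. They did not examine whether these terms are independent, real or exhaustive, or whether the equations define an evolution.

Well-posed formulations are known for the vacuum Einstein-aether equations [7] and for the Einstein-Dirac system [8]. They do not cover the model of [6], where the spinor enters the coefficients of the highest derivatives and its gradient multiplies the aether gradient. We know of no earlier well-posedness theorem for the Einstein-Dirac-aether system, even with minimal coupling.

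Below we find the complete Lagrangian (Theorem 1) and its master equations. Our main result, Theorem 2, is a necessary and sufficient condition for strong hyperbolicity, together with local well-posedness. The condition depends on a resonance between spinor waves and gravitational waves. This resonance is physically relevant, since the observed speed of gravitational waves agrees with that of light to a few parts in $10^{15}$ [9]. Theorem 3 exhibits it on an exact solution.

The gauge and the grouping of eigenvalues in Lemma 2 are adapted from Kovács and Reall [10]. The classification by irreducible parts of $\nabla U$ follows the approach of [3]. Throughout, the spinor is a classical commuting field.

## II. The formalism

### A. Action functional

We use the signature $(+,-,-,-)$ and put $F_{am}=\nabla_aU_m$. The action is

$$
S=\int d^4x\sqrt{-g}\left\{-\frac1{2\kappa}\left[R+2\Lambda+\lambda(U^mU_m-1)+W\right]+L_D\right\},\tag{1}
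$$

$$
L_D={\rm Re}\,(i\bar\psi\gamma^kD_k\psi)-m\bar\psi\psi,\qquad W=K^{abmn}F_{am}F_{bn}+2\kappa\,\bar\psi\mathcal Q\psi .
$$

Here $D_k=\partial_k-\Gamma_k$ is the Fock-Ivanenko derivative, and

$$
K^{abmn}=C_1g^{ab}g^{mn}+C_2g^{am}g^{bn}+C_3g^{an}g^{bm}+C_4U^aU^bg^{mn}.
$$

The matrix $\mathcal Q(F,U)$ describes the backreaction of the spinor on the aether. As in [6], $\gamma^5=\gamma^{(0)}\gamma^{(1)}\gamma^{(2)}\gamma^{(3)}$. We write $\gamma(X)=\gamma^kX_k$, and $\gamma^{ab}$, $\gamma^{abcd}$ for antisymmetrized products. Greek indices are spatial.

With $\Delta_{am}=g_{am}-U_aU_m$, the aether gradient splits into acceleration, shear, vorticity and expansion:

$$
F_{am}=U_aa_m+\sigma_{am}+\omega_{am}+\tfrac13\Delta_{am}\theta .
$$

In the aether rest frame these are a vector $\mathbf a$, a traceless symmetric matrix $\sigma$, a vector $\boldsymbol\omega$ and a scalar $\theta$.

### B. The complete extension of the Lagrangian

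Define

$$
(B_1,B_2,B_3,B_4)=\big(1,\ \gamma(U),\ \gamma^5,\ i\gamma(U)\gamma^5\big),\qquad \Sigma^m=i\gamma^5\gamma(U)\Delta^m_n\gamma^n .
$$

In the rest frame $\boldsymbol\Sigma$ is the usual spin matrix.

**Theorem 1.** *Let $\mathcal Q$ be a polynomial of degree at most two in $F$, such that $\bar\psi\mathcal Q\psi$ is real and invariant under proper Lorentz transformations. Then*

$$
\mathcal Q=\sum_{r=1}^4B_r\,(q_r+\boldsymbol\Sigma\cdot\mathbf q_r),\tag{2}
$$

$$
q_r=\alpha_{r1}\theta^2+\alpha_{r2}\mathbf a^2+\alpha_{r3}\boldsymbol\omega^2+\alpha_{r4}\,\mathbf a\cdot\boldsymbol\omega+\alpha_{r5}\,{\rm tr}\,\sigma^2+d_{r1}+d_{r2}\theta,
$$

$$
\mathbf q_r=\beta_{r1}\theta\mathbf a+\beta_{r2}\theta\boldsymbol\omega+\beta_{r3}\,\mathbf a\times\boldsymbol\omega+\beta_{r4}\,\sigma\mathbf a+\beta_{r5}\,\sigma\boldsymbol\omega+d_{r3}\mathbf a+d_{r4}\boldsymbol\omega,
$$

*with uniquely determined real coefficients. In particular, the constitutive tensor has forty spinor couplings $\alpha_{rj},\beta_{rj}$.*

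*Proof.* By Lorentz invariance it suffices to find the rotation invariants in the rest frame. In the Dirac representation, the sixteen matrices $\gamma^0B_r$ and $\gamma^0B_r\Sigma^\mu$ are, up to signs, the tensor products of Pauli and unit matrices. They form a real basis of the Hermitian matrices, consisting of four scalars and four vectors. We therefore need all scalar and vector polynomials in $F$.

The parts of $F$ have spins $0,1,1,2$, which gives the terms $d_{rj}$ of degree at most one. In degree two we have

$$
{\rm Sym}^2(0)=0,\quad {\rm Sym}^2(1)=0+2\ \text{(twice)},\quad {\rm Sym}^2(2)=0+2+4,
$$

$$
0\otimes1=1\ \text{(twice)},\quad0\otimes2=2,\quad1\otimes1=0+1+2,\quad1\otimes2=1+2+3\ \text{(twice)}.
$$

These contain five scalars and five vectors, which are the ones listed. ∎

No combination of these terms is a total derivative, because its variation with respect to $\bar\psi$ is $\mathcal Q\psi$. We do not identify couplings related by field redefinitions.

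We call $\mathcal Q$ *shear-free* if $\alpha_{r5}=\beta_{r4}=\beta_{r5}=0$ for all $r$. This leaves twenty-eight of the forty couplings.

### C. The couplings of Balakin and Efremova

Let $s_{ab}$ and $f_{ab}$ be the symmetric and antisymmetric parts of $F_{ab}$, with $s^2=s_{ab}s^{ab}$ and $f^2=f_{ab}f^{ab}$. Put

$$
\Phi=\gamma^{ab}f_{ab},\qquad \Xi=\gamma^{ab}F_{ac}F^c{}_b,\qquad Y=\gamma^{abcd}f_{ab}f_{cd}.
$$

Then $\gamma^a\gamma^mF_{am}=\theta+\Phi$ and $\Phi^2=Y-2f^2$. The matrices multiplying $Q_1,Q_2,Q_3$ in [6], contracted with $F_{am}F_{bn}$, become after anticommutation

$$
O_2=(\theta+\Phi)^2=\theta^2-2f^2+Y+2\theta\Phi,
$$

$$
O_1=2(s^2-f^2+\Xi)-O_2=2s^2-\theta^2-Y+2\Xi-2\theta\Phi,
$$

$$
O_3=2(s^2-f^2+\Xi)-2(s^2+f^2)+\theta^2-\Phi^2=\theta^2-2f^2-Y+2\Xi .
$$

Since $\epsilon_{ls}{}^{ab}\gamma^l\gamma^s\gamma^5=-2\gamma^{ab}$, the terms with $Q_5$ and $Q_6$ coincide. The model of [6] is thus

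$$
2\kappa\mathcal Q=Q_1O_1+Q_2O_2+Q_3O_3+Q_4a_ma^m-i(Q_5+Q_6)(O_1-s^2-f^2).
$$

The bilinears of $1$ and $Y$ are real, and those of $\Phi$ and $\Xi$ are imaginary. For real constants, the Lagrangian is therefore real only if $Q_5+Q_6=0$ and $Q_2=Q_1=-Q_3$. Two couplings remain:

$$
2\kappa\mathcal Q=Q_1(2s^2-\theta^2+Y)+Q_4a_ma^m .\tag{3}
$$

If one instead keeps the real part of the Lagrangian, five couplings remain. That model is shear-free exactly when $Q_1=0$ and $Q_5+Q_6=0$.

## III. Master equations of the extended theory

Regard $W$ as a function of the tetrad components of $F$ and $U$, and of $\psi$. Define

$$
\mathcal J^{am}=\tfrac12\,\partial W/\partial F_{am},\qquad \mathcal I^m=\tfrac12\,\partial W/\partial U_m .
$$

### A. Master equations of the unit vector field

Varying $U_m$ at fixed tetrad and eliminating $\lambda$ gives

$$
\mathcal E^m\equiv2\Delta^m_n\left(\nabla_a\mathcal J^{an}-\mathcal I^n\right)=0 .\tag{4}
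$$

### B. Master equations of the spinor field

The variation with respect to $\bar\psi$ yields

$$
i\gamma^kD_k\psi=(m+\mathcal Q)\psi .\tag{5}
$$

### C. Master equations of the gravity field

By local Lorentz invariance only symmetric tetrad variations are needed. Let $\delta g_{mn}=h_{mn}$, let $\delta e^m_{(a)}=-\frac12h^m_ne^n_{(a)}$, and let

$$
\delta U_m=\tfrac12h_{mn}U^n+u_m,\qquad u_mU^m=0 .
$$

The norm of $U$ is preserved, and its tetrad components change only through $u$. Using $\delta(\nabla_aU_m)=\nabla_a\delta U_m-U_n\delta\Gamma^n_{am}$, we find that the tetrad components of $F$ change by

$$
\delta F_{am}=\nabla_au_m+\tfrac12U^n(\nabla_nh_{am}-\nabla_mh_{an})-\tfrac12h_a{}^nF_{nm}.\tag{6}
$$

For $u=0$ we have $\delta W=2\mathcal J^{am}\delta F_{am}$. Integration by parts gives

$$
\mathcal E^{pq}\equiv R^{pq}-\tfrac12g^{pq}R-\Lambda g^{pq}-\kappa T_{(D)}^{pq}-T_{(A)}^{pq}=0,\tag{7}
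$$

$$
T_{(D)}^{pq}={\rm Re}\,\big(i\bar\psi\gamma^{(p}D^{q)}\psi\big)-g^{pq}L_D,
$$

$$
T_{(A)}^{pq}=\tfrac12g^{pq}W+\nabla_m\left[U^{(p}\mathcal J^{q)m}-U^m\mathcal J^{(pq)}\right]-F^{(p}{}_m\mathcal J^{q)m}.
$$

These formulas hold for every matrix (2). By diffeomorphism invariance, (4) and (5) imply $\nabla_p\mathcal E^{pq}=0$.

We write $v=(h,u)$ and $v\cdot\mathcal E=h_{pq}\mathcal E^{pq}+u_m\mathcal E^m$.

## IV. The Cauchy problem

### A. Formulation of the result

Put $c_\sigma=C_1+C_3$, $c_\omega=C_1-C_3$, $c_a=C_1+C_4$ and $c_{123}=C_1+C_2+C_3$. The squared vacuum speeds are [2]

$$
c_T^2=\frac1{1-c_\sigma},\qquad c_V^2=\frac1{2c_a}\Big(c_\omega+\frac{c_\sigma}{1-c_\sigma}\Big),\qquad c_S^2=\frac{c_{123}(2-c_a)}{c_a(1-c_\sigma)(2+c_\sigma+3C_2)} .
$$

We assume

$$
c_\sigma<1,\qquad0<c_a<2,\qquad0<c_V^2,\,c_S^2<\infty,\qquad c_V\ne1,\qquad c_S\neq1 .\tag{8}
$$

The first three conditions say that all modes have finite speed and positive energy. The last two are also imposed in the strongly hyperbolic vacuum formulation of [7].

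We work on $[0,T]\times\mathbb T^3$ and obtain the tetrad from $\partial_1,\partial_2,\partial_3,\partial_t$ by orthonormalization. The unknowns are the thirteen functions $\varphi=(g_{mn},U^{(\mu)})$ and the eight real components of $\psi$.

For a covector $\xi$ put $\Omega=U^m\xi_m$ and $\rho^2=\Omega^2-\xi^m\xi_m$. The *cone of speed $c$* is $\Omega^2=c^2\rho^2$. The slices must be spacelike for all modes:

$$
\Omega>\max(1,c_T,c_V,c_S)\,\rho\qquad\text{for }\xi=dt .\tag{9}
$$

They need not be orthogonal to $U$.

Choose two distinct positive speeds $\tilde c,\hat c$, both smaller than $1,c_T,c_V,c_S$. Define

$$
\tilde g^{mn}=U^mU^n+\tilde c^2\Delta^{mn},\qquad\hat g^{mn}=U^mU^n+\hat c^2\Delta^{mn},\qquad\mathcal H^n=\tilde g^{pq}\Gamma^n_{pq}.
$$

Following [10], the *reduced equations* are (4), (5) and

$$
\mathcal E^{pq}+\big(\delta^{(p}_n\hat g^{q)k}-\tfrac12\delta^k_n\hat g^{pq}\big)\partial_k\mathcal H^n=0 .\tag{10}
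$$

To bring them to first order, replace $\partial_m\varphi$ by $w_m$ and add

$$
U^m(\partial_m\varphi-w_m)=0,\qquad U^m(\partial_mw_\mu-\partial_\mu w_m)=0 .\tag{11}
$$

By (11), the differences $w_m-\partial_m\varphi$ obey a homogeneous linear transport equation along $U$. They vanish if they vanish initially.

For $\mathbf z=(\varphi,w,\psi)$ the system takes the form $\partial_t\mathbf z=M^\mu(\mathbf z)\partial_\mu\mathbf z+n(\mathbf z)$. It is *strongly hyperbolic* if $M=M^\mu k_\mu$ is self-adjoint for a positive Hermitian form, called a symmetrizer, that is smooth in $\mathbf z$ and in the unit covector $k$.

**Theorem 2.** *Assume (8), and let $\mathcal K$ be a nonempty compact set of values of $\varphi$ satisfying (9).*

*(a) The reduced system is strongly hyperbolic on $\{\varphi\in\mathcal K,\ |\psi|<\varepsilon,\ w\text{ arbitrary}\}$ for some $\varepsilon>0$ if and only if*

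$$
c_T\neq1\qquad\text{or}\qquad\mathcal Q\text{ is shear-free}.\tag{12}
$$

*(b) Assume (12) and let $\ell\ge4$. Take data $\varphi\in H^{\ell+1}$ and $\partial_t\varphi,\psi\in H^\ell$, with $\varphi$ in the interior of $\mathcal K$ and $|\psi|<\varepsilon$. Let them satisfy $\mathcal H=0$ and the four constraints (17). Then (4), (5), (7) have a unique local solution with $\mathcal H=0$, continuous in time in the same spaces. On bounded sets of data, $\mathbf z$ depends continuously on the data in $H^{\ell'}$ for every $\ell'<\ell$. Smooth solutions are unique up to diffeomorphisms and local Lorentz transformations.*

No smallness of $\nabla U$, of the curvature or of the coupling constants is required.

### B. The principal symbol

The equations $\mathcal E=0$ have the form $\mathcal P_*(\partial)\varphi+\mathcal C(\partial)\psi=\dots$, and (5) has the form $\gamma(\partial)\psi=\dots$. The dots denote functions of $\varphi,\partial\varphi,\psi$.

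By (6), the principal variation of $F$ is

$$
F[v]_{am}=\xi_au_m+\tfrac12(\Omega h_{am}-\xi_mh_{an}U^n).
$$

Let primes denote derivatives of $\mathcal Q$ with respect to $F$. From (4) and (7),

$$
v\cdot\mathcal P_*(\xi)v'=v\cdot\mathcal P_{\rm vac}(\xi)v'+2\kappa\,\bar\psi\mathcal Q''(F[v],F[v'])\psi,\tag{13}
$$

$$
v\cdot\mathcal C(\xi)\chi=4\kappa\,{\rm Re}\,\bar\psi\mathcal Q'(F[v])\chi-\kappa\,{\rm Re}\,i\bar\psi\left[\gamma^ph_{pq}\xi^q-h^p_p\,\gamma(\xi)\right]\chi .\tag{14}
$$

Here $\mathcal P_{\rm vac}$ is the symbol of the vacuum theory. The matrix $\mathcal P_*$ is real and symmetric, does not depend on $w$, and differs from $\mathcal P_{\rm vac}$ by a term quadratic in $\psi$. The matrix $\mathcal C$ is linear in $\psi$.

The pure gauge polarizations $v=\mathcal R(\xi)X$ are

$$
h_{mn}=2\xi_{(m}X_{n)},\qquad u_m=\tfrac12(\xi_m\,U\!\cdot\!X-\Omega X_m).
$$

Substitution gives $F[\mathcal RX]=0$. Hence

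$$
\mathcal P_*\mathcal R=0,\qquad(\mathcal RX)\cdot\mathcal C\chi=-\kappa\,{\rm Re}\,i\bar\psi\left[\gamma(X)\gamma(\xi)-X\!\cdot\!\xi\right]\gamma(\xi)\chi .\tag{15}
$$

The symbol of the reduced equations is $\mathcal P=\mathcal P_*+\hat L\tilde L$, where

$$
(\tilde Lv)^n=\tilde g^{pq}\big(\xi_ph_q^n-\tfrac12\xi^nh_{pq}\big),\qquad v\cdot\hat LX=h_{pq}\big(X^p\hat g^{qk}\xi_k-\tfrac12X\!\cdot\!\xi\,\hat g^{pq}\big).
$$

One finds $\tilde L\mathcal R=\tilde g(\xi,\xi)$ and $\mathcal R^T\hat L=\hat g(\xi,\xi)$. Therefore

$$
\mathcal P\mathcal R=\tilde g(\xi,\xi)\hat L,\qquad\mathcal R^T\mathcal P=\hat g(\xi,\xi)\tilde L .\tag{16}
$$

The constraints are

$$
\mathcal R(dt)^T\mathcal E=0,\tag{17}
$$

with $\partial_t\psi$ eliminated by (5). By (15) they contain no $\partial_t^2\varphi$.

From now on $\xi=\tau\,dt+k$. By (9), each cone gives two distinct real roots $\tau$. Cones of different speeds give different roots.

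**Lemma 1.** *For $\Omega\neq0$, the kernel of $\mathcal P_{\rm vac}$ modulo ${\rm im}\,\mathcal R$ is nontrivial only on the cones of speeds $c_T,c_V,c_S$. These contribute dimensions $2,2,1$. At each root, the form $\partial_\tau\mathcal P_{\rm vac}$ is definite on this quotient.*

*Proof.* We recover the spectrum of [2] while keeping track of signs. Since $\Omega\ne0$, each gauge class has a unique representative with $h_{mn}U^n=0$.

In the rest frame, let the spatial metric be $\delta_{\mu\nu}+b_{\mu\nu}$ and let $u_\mu$ be the Euclidean aether velocity. Let the wave travel along $x^3$, with $A,B=1,2$. The quadratic vacuum Lagrangian, multiplied by $2\kappa$, is

$$
\begin{aligned}\mathcal L={}&\tfrac14(\dot b_{\mu\nu}\dot b_{\mu\nu}-\dot b_{\mu\mu}\dot b_{\nu\nu})-\tfrac14(\partial_3b_{AB}\partial_3b_{AB}-\partial_3b_{AA}\partial_3b_{BB})\\&-c_\sigma\vartheta_{\mu\nu}\vartheta_{\mu\nu}-C_2\vartheta_{\mu\mu}\vartheta_{\nu\nu}-c_\omega\partial_{[\mu}u_{\nu]}\partial_{[\mu}u_{\nu]}+c_a\dot u_\mu\dot u_\mu,\end{aligned}
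$$

where $\vartheta_{\mu\nu}=\frac12\dot b_{\mu\nu}+\partial_{(\mu}u_{\nu)}$. Replacing $\partial_t$ by $\Omega$ and $\partial_3$ by $\rho$ turns $\mathcal L$ into $-\frac12v\cdot\mathcal P_{\rm vac}v$.

Write $b_{AB}=\hat b_{AB}+\zeta\delta_{AB}$ with $\hat b$ traceless, and complete the squares:

$$
\begin{aligned}\mathcal L={}&\frac{1-c_\sigma}4(\Omega^2-c_T^2\rho^2)\hat b_{AB}\hat b_{AB}+c_a(\Omega^2-c_V^2\rho^2)u_Au_A+\frac{2-c_a}{2c_ac_S^2}(\Omega^2-c_S^2\rho^2)\zeta^2\\&+\frac{1-c_\sigma}2\sum_A\Big(\Omega b_{A3}-\frac{c_\sigma\rho u_A}{1-c_\sigma}\Big)^2+c_a\Big(\Omega u_3+\frac{\rho\zeta}{c_a}\Big)^2-c_{123}\Big(\vartheta_{33}+\frac{1+C_2}{c_{123}}\Omega\zeta\Big)^2 .\end{aligned}
$$

The nine linear forms being squared are coordinates on the quotient, and the last four have nonzero constant coefficients. This gives the kernel.

On a kernel vector, the $\tau$-derivative of the form does not depend on how the vector is extended to nearby $\xi$. We may therefore keep the nine coordinates fixed. The three prefactors in the first line are positive by (8), and $\partial_\tau(\Omega^2-c^2\rho^2)\neq0$ at a root. This gives definiteness. ∎

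### C. The metric and aether block

The matrix $M$ is block triangular:

$$
M=\begin{pmatrix}M_B&M_{BD}\\0&M_D\end{pmatrix}.
$$

The block $M_B$ acts on the 65 components of $(\varphi,w)$. The Dirac block $M_D$ has the two light-cone roots as eigenvalues, each with four independent eigenvectors.

**Lemma 2.** *For $\varphi\in\mathcal K$ and small $|\psi|$, the spectrum of $M_B$ splits into separated groups, one for each eigenvalue at $\psi=0$. On each spectral subspace $M_B$ has a smooth symmetrizer.*

*Proof.* By (16), $\mathcal P$ has a kernel of dimension at least four on each of the two auxiliary cones, for every $\psi$.

Off these cones, $\mathcal Pv=0$ is equivalent to $\tilde Lv=0$ and $\mathcal P_*v=0$. Each gauge class has exactly one representative with $\tilde Lv=0$. Thus $\ker\mathcal P\cong\ker\mathcal P_*/{\rm im}\,\mathcal R$. By Lemma 1, $\mathcal P(dt)$ is invertible for small $\psi$, so the system can indeed be solved for $\partial_t\mathbf z$.

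At the root $\Omega=0$, the symbol of (11) has $13+26$ vanishing rows: those of the first equation, and those of the second that are transverse to $k$. For $\Omega\ne0$, the eigenvectors of $M_B$ have $\delta\varphi=0$ and $\delta w_m=\xi_mv$, with $\mathcal Pv=0$.

At $\psi=0$ we have found $39+2(4+4+2+2+1)=65$ eigenvectors, so $M_B$ is diagonalizable. By compactness the groups stay separated for small $\psi$, and their spectral projectors are smooth. The root $\Omega=0$ and the four auxiliary roots keep their full sets of eigenvectors. On these groups $M_B$ is a real scalar, and any positive form is a symmetrizer.

Let $\mathcal V$ be one of the remaining spectral subspaces. Consider the constant-coefficient solutions $e^{itM_B}\mathbf z\,e^{ik\cdot x}$ with $\mathbf z\in\mathcal V$. The operators $U\cdot\partial$ and $\hat g(\partial,\partial)$ are invertible on this space of solutions. The first fact and (11) give $\delta w_m=\partial_mv$, with $\mathcal P(\partial)v=0$. The second fact and (16) give $\tilde L(\partial)v=0$. Hence $\mathcal P_*(\partial)v=0$.

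Write $\mathcal P_*=A_2\tau^2+A_1\tau+A_0$, with real symmetric $A_j$, and put $\mathsf D=-i\partial_t$. Differentiation, using $A_2\mathsf D^2v=-A_1\mathsf Dv-A_0v$, shows that the Hermitian form

$$
v^\dagger A_1v+v^\dagger A_2\mathsf Dv+(\mathsf Dv)^\dagger A_2v
$$

is conserved. So $M_B|_{\mathcal V}$ is self-adjoint for it.

At $\psi=0$ this form equals $v^\dagger(\partial_\tau\mathcal P_{\rm vac})v$, which is definite by Lemma 1. It remains definite for small $\psi$. With the appropriate sign it is the required symmetrizer. ∎

### D. Sufficiency of condition (12)

The spectral projectors of the full matrix $M$ are smooth in $(\mathbf z,k)$. Their groups of eigenvalues do not depend on $w$. For each group away from the light cone, the spectral subspace is that of $M_B$, and Lemma 2 applies. It remains to show that $M$ is a scalar on the two light-cone groups. The sum of the forms over all groups is then a symmetrizer.

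If $c_T\ne1$, then by (8) no eigenvalue of $M_B$ lies near the light cone for small $\psi$. The restriction of $M$ to a light-cone group is similar to that of $M_D$, hence scalar.

Let $c_T=1$. Each light-cone group now has dimension $2+4=6$. For null $\xi$ consider the two *tensor polarizations*

$$
u=0,\qquad h_{mn}U^n=h_{mn}\xi^n=h^m_m=0 .
$$

They satisfy $\mathcal P_{\rm vac}v=0$, $\tilde Lv=0$ and $v\cdot\hat L=0$. Moreover $F[v]=\frac12\Omega h$ is a pure shear. The second term of (14) vanishes, so

$$
v\cdot\mathcal C(\xi)\chi=2\kappa\Omega\,{\rm Re}\,\bar\psi\mathcal Q'(h)\chi .\tag{18}
$$

Suppose $\mathcal Q$ is shear-free. By (13), the tensor polarizations are left and right null vectors of $\mathcal P(\xi)$ for every $\psi$. They span the cokernel, since the corresponding group of $M_B$ has dimension two.

By (18) they also annihilate $\mathcal C$. So $\mathcal Pv'=-\mathcal C\chi$ is solvable for every $\chi\in\ker\gamma(\xi)$. This gives six eigenvectors with the same eigenvalue, and $M$ is scalar on the group.

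### E. Existence and uniqueness

We use the following standard theorem [11]. A smooth quasilinear first-order system on $\mathbb T^3$ with a smooth symmetrizer has a unique local solution in $C([0,T],H^\ell)$ for data in $H^\ell$, $\ell>5/2$. For bounded sets of data with values in a compact part of the symmetrizer's domain, $T$ is uniform and the solution map is Lipschitz in $L^2$. Smooth data give smooth solutions.

This solves the reduced equations, and interpolation gives the continuity stated in Theorem 2(b).

Since (4) and (5) hold, $\nabla_p\mathcal E^{pq}=0$. The divergence of (10) is then a homogeneous linear wave equation for $\mathcal H^q$, with principal part $\frac12\hat g^{kl}\partial_k\partial_l\mathcal H^q$.

At $t=0$ we have $\mathcal H=0$, so (10) reads $\mathcal E=-\hat L(dt)\partial_t\mathcal H$. The constraints (17) give $\hat g^{00}\partial_t\mathcal H=0$. Thus $\mathcal H\equiv0$, and (7) holds.

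The initial condition $\mathcal H=0$ is only a choice of coordinates. The change $x^n\to x^n+\frac12t^2X^n$ shifts the initial value of $\mathcal H^n$ by $-\tilde g^{00}X^n$.

Finally, given a smooth solution with these data, solve $\tilde g^{pq}\nabla_p\nabla_qx'^n=0$ with the Cauchy data of $x^n$. In the new coordinates the solution has the same data and $\mathcal H=0$. It therefore agrees with the one constructed. This proves Theorem 2(b).

### F. Necessity of condition (12)

Let $c_T=1$, and suppose $\mathcal Q$ contains the shear. For some $F$ and some traceless symmetric $h$, the Hermitian matrix $\mathcal N=\gamma^0\mathcal Q'(h)$ is nonzero. Any $F$ is attained by a suitable $w$.

The tensor polarizations of all spatial directions span the traceless symmetric matrices. We may therefore take $h$ to be a tensor polarization for a direction $\mathbf n$, and hence also for $-\mathbf n$.

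The kernels of $\gamma(\xi)$ for these two null directions together span the spinor space. For one of them there is thus a $\chi\in\ker\gamma(\xi)$ with $\mathcal N\chi\ne0$. Take $\psi=\epsilon\,\mathcal N\chi$. By (18),

$$
v\cdot\mathcal C(\xi)\chi=2\kappa\Omega\,\epsilon\,|\mathcal N\chi|^2\ne0 .\tag{19}
$$

Choose a smooth basis of the six-dimensional light-cone subspace whose first two vectors have $\delta\psi=0$. Since $M_B$ depends on $\epsilon$ only through $\epsilon^2$, in this basis

$$
M-\tau=\begin{pmatrix}O(\epsilon^2)&\epsilon b+O(\epsilon^2)\\0&0\end{pmatrix}.
$$

First-order perturbation theory gives $b$ by pairing $\partial_\epsilon\mathcal C$ with the left null vectors of $\mathcal P$ and the right null vectors of $\gamma(\xi)$. So $b\neq0$ by (19).

At time $t=\delta/\epsilon^2$, with $\delta$ small and fixed, the upper right block of $e^{itM}$ has norm at least ${\rm const}/\epsilon$. A symmetrizer continuous at $\psi=0$ would bound $e^{itM}$ uniformly in $t$ and $\epsilon$. Hence none exists, and Theorem 2 is proved. ∎

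This growth is not an effect of the gauge. By (15), the argument of Lemma 2 shows that these solutions obey $\tilde L(\partial)v=0$, so they solve the original principal equations. Their amplified part is a tensor wave up to $O(\epsilon)$. It appears in $F[v]$, which is gauge invariant at this order.

### G. Loss of a derivative on an exact solution

One might hope to remove the obstruction by assigning different regularities to $\varphi$ and $\psi$. For the original model this is impossible.

**Theorem 3.** *Assume (8) and $c_T=1$, and let $\mathcal Q$ be (3) with $Q_1\ne0$. Take a diagonal Bianchi I vacuum solution with $U$ normal to the slices and $\sigma^1_1\ne\sigma^2_2$ at $t=0$.*

*There are exact solutions with the same $g,U$ and arbitrarily small $\psi\ne0$ that have the following property. The linearized master equations, in the gauge $\mathcal H=0$, have solutions proportional to $e^{iNx^3}$ for which $\delta w$ and $\delta\psi$ are $O(1)$ at $t=0$, while both are of exact order $N$ at each small $t>0$.*

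*Consequently, the linearized evolution of $(\delta w,\delta\psi)$ is unbounded on $H^r\times H^{r'}$ for all $r,r'$.*

Such vacuum solutions exist whenever $C_2>0$, since their only constraint is $\frac13(2+3C_2)\theta^2={\rm tr}\,\sigma^2+2\Lambda$.

*Proof.* Use a representation with imaginary $\gamma^k$, and write $\psi=\psi_1+i\psi_2$ with real $\psi_j$. For the matrix (3), equation (5) is real.

The spinor enters (4) and (7) only through $\bar\psi\psi$, $\bar\psi\gamma^5\psi$ and $T_{(D)}$. Each of these is bilinear in the pair $(\psi_1,\psi_2)$. Hence the vacuum solution, with any homogeneous solution $\psi_1$ of (5) and $\psi_2=0$, solves the full system. Spinors with vanishing stress tensor are known as ghost solutions [12]. We reparametrize $t$ so that $\mathcal H=0$.

The linearized system is triangular:

- $\delta\psi_2$ obeys the homogeneous Dirac equation.
- $\mathbf z_B=(\delta\varphi,\delta w)$ obeys the linearized vacuum equations, with a source from $\delta\psi_2$.
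- $\delta\psi_1$ obeys the Dirac equation, with a source linear in $\mathbf z_B$.

We treat each stage by geometrical optics [13]. Consider

$$
\dot y=\big(iNM_0(t)+B(t)\big)y+e^{iN\Theta(t)}f(t)+O(1/N),
$$

where $M_0$ is $M_D$ or the vacuum $M_B$. Here $\dot\Theta$ is a light-cone eigenvalue with projector $\Pi$, and $\Theta(0)=0$. If $y(0)$ lies within $O(1/N)$ of the range of $\Pi$, then

$$
y=e^{iN\Theta}y_0+O(1/N),\qquad y_0=\Pi y_0,\qquad\Pi(\dot y_0-By_0-f)=0 .\tag{20}
$$

Indeed, add the corrector $e^{iN\Theta}y_1/N$, with $i(M_0-\dot\Theta)y_1=\dot y_0-By_0-f$. The residual is $O(1/N)$, and the symmetrizer bounds the propagator uniformly in $N$.

*Initial data.* The Dirac projectors $\Pi_D=\frac12(1\pm\gamma^{(0)}\gamma^{(3)})$ are real. Choose the sign so that $\eta=\Pi_D\,i\gamma^{(0)}\psi_1(0)\neq0$. Set $\delta\psi_2(0)=\eta$ and $\delta\psi_1(0)=0$.

Choose $\mathbf z_B(0)$, with $\delta w_\mu=\partial_\mu\delta\varphi$, so that $\delta\mathcal H=N^{-1}\partial_t\delta\mathcal H=0$ at $t=0$. These eight linear conditions have bounded right-hand sides, and their coefficients converge as $N\to\infty$.

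The limiting map is onto. On the two eigenspaces belonging to $\hat g$ it is proportional to $v\mapsto(\tilde Lv,\tau\tilde Lv)$, with two different values of $\tau$. There $\tilde L$ is injective: $\tilde Lv=0$ implies $v=\mathcal RX$ by Lemma 1, and then $X=0$. So we may take $\mathbf z_B(0)=O(1)$. The gauge condition propagates as in Sec. IV E.

*The three stages.* First, (20) gives $\delta\psi_2=e^{iN\Theta}\eta(t)+O(1/N)$, with $\eta(0)=\eta$.

Next apply (20) to $\mathbf z_B/N$. Its leading amplitude vanishes at $t=0$. By (18), the projected source at $t=0$ is a nonzero multiple of

$$
Q_1\,\sigma^{mn}h_{mn}\,{\rm Re}\big(\psi_1^Ti\gamma^{(0)}\eta\big)=-Q_1|\eta|^2\,\sigma^{mn}h_{mn}.
$$

By Lemma 1, the initial derivative of the amplitude is therefore a nonzero tensor wave with $h\propto{\rm diag}(1,-1,0)$. Hence $|\delta w|\ge{\rm const}\cdot Nt$ for each small $t>0$ and large $N$.

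Finally apply (20) to $\delta\psi_1/N$. At leading order this diagonal tensor wave does not change $\gamma^k\Gamma_k$, since it is transverse and traceless. It changes $\mathcal Q$ by a nonzero multiple of the unit matrix. The leading amplitude thus has $y_0(0)=\dot y_0(0)=0$, while $\ddot y_0(0)$ is a nonzero multiple of $\Pi_D\,i\gamma^{(0)}\psi_1=\eta$. Hence $|\delta\psi|\ge{\rm const}\cdot Nt^2$.

The initial norm in $H^r\times H^{r'}$ is $O(N^r+N^{r'})$, and the later norm is at least a constant times $N(N^r+N^{r'})$. ∎

## V. Outlook

The six spinor terms of [6] are replaced by a complete set of forty, with a single set of master equations. Under (8), Theorem 2 decides strong hyperbolicity near $\psi=0$ for every choice of these couplings.

For luminal gravitational waves it selects the twenty-eight shear-free couplings. In the real part of the model of [6], the condition is $Q_1=0$ and $Q_5+Q_6=0$. If the Lagrangian of [6] is required to be real as written, only $Q_4$ survives.

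Three questions remain open. We have not treated luminal vector or scalar modes. We have not treated large spinor amplitudes. And although strong hyperbolicity fails at $c_T=1$ for every shear coupling, we have proved a loss of derivatives in all Sobolev norms only for the coupling (3).
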